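\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
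\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Minimum cuts and sharp posterior contraction\\ for deep Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct deep Gaussian process priors for nonparametric regression that adapt, with no logarithmic loss, to every composition of H\"older functions along a directed acyclic graph. In the contraction rate, the number of arguments of each component is replaced by the value of a minimum cut problem. For graphs with bottlenecks or widening layers this can improve the known rates by a power of the sample size. For every composition structure, the posterior attains the distribution-free minimax rate up to a constant. For designs with a bounded density, we prove that the minimum cut formula is the minimax exponent of every structure, and that it is the exact minimax rate outside a null set of smoothness indices.
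\end{abstract}

\paragraph{Keywords:} deep Gaussian processes; posterior contraction; composition classes; minimax lower bounds; intrinsic dimension; network flows.

\textbf{MSC 2020:} Primary: 62G08, 62G20; Secondary: 62C20, 05C21.

\section{Introduction}

Let $\mu$ be a probability measure on $[-1,1]^d$. Suppose that the data are $n$ independent pairs $(\bX_i,Y_i)$ with $\bX_i\sim\mu$ and
\begin{align}\label{eq.model}
Y_i=f^*(\bX_i)+\xi_i,\qquad i=1,\dots,n,
\end{align}
where $\xi_i$ is standard normal and independent of $\bX_i$. The unknown function $f^*:[-1,1]^d\to[-1,1]$ is built from H\"older functions by composition, and errors are measured in $L^2(\mu)$. A single Gaussian process prior cannot in general exploit such a structure \cite{GRS}. Deep Gaussian processes (DGPs) \cite{DL}, which are themselves compositions, can.

This was proved by Finocchio and Schmidt-Hieber \cite{FSH}. Suppose that component $v$ of a composition structure $\eta$ has $t_v$ arguments and smoothness $\beta_v$, and let $\alpha_v\le1$ be the H\"older exponent with which its value enters the output. The main theorem of \cite{FSH} gives the contraction rate $(\log n)^{1+\log K}\eps_n(\eta)$, where $K$ is the H\"older radius and $\eps_n(\eta)$ is at least of the order
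\begin{align}\label{eq.old}
\fr_n(\eta)=\max_v\, n^{-\frac{\alpha_v\beta_v}{2\alpha_v\beta_v+t_v}}.
\end{align}
Their prior depends on $n$, on $K$, and on a compact interval containing the smoothness indices. Castillo and Randrianarisoa \cite{CR} obtain $\fr_n(\eta)$ up to logarithmic factors with a simpler DGP, and allow $d$ to grow. They use tempered posteriors, or an additional prior on the noise variance. Other statistical models are treated in \cite{BL,AD}. For Bayesian neural networks, Castillo and Egels \cite{CE} prove the rate $\fr_n(\eta)$ and, separately, adaptation to the Minkowski dimension of the design, both up to logarithmic factors. Adaptation of a single Gaussian process to this dimension is studied in \cite{TWCD}. Nagler and Langer \cite{NL} combine the two kinds of structure for least squares over neural networks: their components have smoothness at least one and act on sets whose Minkowski dimensions are specified as part of the model.

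The benchmark $\fr_n(\eta)$ comes from Schmidt-Hieber \cite{SH}. His lower bound assumes that no component has more arguments than an earlier layer has nodes, and he leaves open the minimax rate outside this regime. Thus two questions remain. Can a DGP posterior avoid the logarithmic factors? And is the exponent in \eqref{eq.old} the right one for a general graph? We answer both. To each component we attach a number $s_v\le t_v$, the value of a minimum cut problem, and we set
\begin{align}\label{eq.new}
\fs_n(\eta)=\max_v\, n^{-\frac{\alpha_v\beta_v}{2\alpha_v\beta_v+s_v}}.
\end{align}
Our results are the following.
\begin{itemize}
\item The ordinary posterior of an explicit DGP prior contracts at the rate $\fs_n(\eta)$, with no logarithmic factor, for all graphs, all positive smoothness indices, all radii and all designs (Theorem~\ref{thm.rate}). The prior uses none of these quantities. Tempered posteriors achieve the same with an unconditioned DGP that does not depend on $n$. Both statements follow from an oracle inequality that also gives adaptation to the dimensions of the hidden representations of the data (Theorem~\ref{thm.oracle}).
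\item For every design with a bounded density, \eqref{eq.new} has the minimax exponent. Outside a null set of smoothness indices, and always when these are at least one, it is the minimax rate up to a constant (Theorem~\ref{thm.lower}).
\item For every structure without exception, the posterior attains the minimax rate for the least favourable design up to a constant (Theorem~\ref{thm.exact}).
\end{itemize}
The gain in the exponent can be large. Section~\ref{sec.examples} contains a two-layer model with $\fr_n(\eta)=n^{-1/12}$ and $\fs_n(\eta)=n^{-1/3}$.

Several ingredients are borrowed. Conditioning the layers and penalizing structures by an $n$-dependent weight follow \cite{FSH}, and clipping the layers follows \cite{CR}. Galton--Watson priors on wavelet trees appear in \cite{CRo}, and the observation that trees can be encoded without logarithmic overhead is from \cite{CDDD}. The likelihood bounds use the square-root method of \cite{Walker} and the theory of tempered posteriors \cite{Zhang,BPY}. It is also known that estimators and priors built on abstract nets can avoid logarithmic factors once the entropy is known \cite{YB,GLV}. In the lower bound we attain a cut bound by placing independent random maps at the nodes. This idea comes from network coding \cite{ACLY,ADT}, and we combine it with the two-point estimates used to compute dimensions of images of random fields \cite{Kahane,Xiao}.

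Section~\ref{sec.model} defines the function classes and the numbers $s_v$, and Section~\ref{sec.prior} constructs the priors. Upper bounds are stated in Section~\ref{sec.main} and lower bounds in Section~\ref{sec.opt}. Examples and open questions follow in Sections~\ref{sec.examples} and~\ref{sec.disc}. The appendix contains the proofs.

\textit{Notation:} We write $|\bz|$ for the maximum norm of a vector, $|A|$ for the cardinality of a set, and $\|\cdot\|_\mu$ for the $L^2(\mu)$-norm. The dyadic cubes of level $j\in\N_0$ are the sets $2^{-j}(\bk+[0,1)^t)$ with $\bk\in\Z^t$. The number of these cubes that meet a set $E$ is $N_j(E)$. For $0<a\le1$ let $[h]_a=\sup_{\bz\ne\bz'}|h(\bz)-h(\bz')|/|\bz-\bz'|^a$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Composition structures and their cut dimensions}\label{sec.model}

A \emph{graph} $\lambda$ consists of the input nodes $1,\dots,d$ and a non-empty set $V=\{d+1,\dots,o\}$ of further nodes. Each $v\in V$ has a non-empty set $\pa(v)\subseteq\{1,\dots,v-1\}$ of parents, and there is an edge $(w,v)$ for every $w\in\pa(v)$. We require that each $v\in V$ has a directed path to the output node $o$. Inputs may be unused. Put $t_v=|\pa(v)|$, and let $|\lambda|=\sum_vt_v$ be the number of edges. A \emph{composition structure} is a pair $\eta=(\lambda,\bbeta)$ with $\bbeta\in(0,\infty)^V$.

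For a function on $[-1,1]^t$ or $\R^t$, and $l=\lceil\beta\rceil-1$, let
\[
\|h\|_{C^\beta}=\sum_{i_1+\dots+i_t\le l}\|\partial^{\mathbf i}h\|_\infty+\sum_{i_1+\dots+i_t=l}[\partial^{\mathbf i}h]_{\beta-l}.
\]
Note that $[h]_{\beta\wedge1}\le\|h\|_{C^\beta}$. Let $\mH(\eta,K)$ be the set of families $\bh=(h_v)_{v\in V}$ with $h_v:[-1,1]^{t_v}\to[-1,1]$ and $\|h_v\|_{C^{\beta_v}}\le K$. A family is evaluated recursively: $f_i^\bh(\bx)=x_i$ for the inputs, and
\[
F_v^\bh=(f_w^\bh)_{w\in\pa(v)},\qquad f_v^\bh=h_v\circ F_v^\bh\qquad(v\in V).
\]
The composition class is $\mF(\eta,K)=\{f_o^\bh:\bh\in\mH(\eta,K)\}$. Finally, set
\begin{align}\label{eq.alpha}
a_v=\beta_v\wedge1,\qquad\alpha_o=1,\qquad\alpha_w=\min_{v:\,w\in\pa(v)}a_v\alpha_v\quad(w\in V\setminus\{o\}).
\end{align}
Thus $\alpha_w$ is the smallest product $a_{v_1}\cdots a_{v_l}$ over the paths $w\to v_1\to\dots\to v_l=o$. Up to an equivalent choice of norm, the classes of \cite{FSH} are those in which the graph is layered and $t_v,\beta_v$ are constant within layers. Node-dependent smoothness is also used in \cite{KL}.

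The function $h_v$ matters only on the image of $F_v^\bh$, and the graph may force this image to be small. Let $A(v)$ be the set of nodes other than $v$ that have a directed path to $v$. Then $|A(v)|\le|\lambda|$. For $\bp\in[0,\infty)^{A(v)}$ put
\begin{align}\label{eq.Phi}
\Phi(\bp)=\sum_{u\in A(v)}(p_u-a_uq_u)_+,\qquad q_u=\min_{w\in\pa(u)}p_w,
\end{align}
with $a_u=1$ and $q_u=0$ for inputs. The \emph{cut dimension} of $v$ is
\begin{align}\label{eq.s}
s_v=\min\big\{\Phi(\bp):\ p_w\ge1\text{ for all }w\in\pa(v)\big\}.
\end{align}
To interpret this, suppose that we want to know $jp_u$ binary digits of the value at each node $u$. The digits known at the parents of $u$ already determine about $ja_uq_u$ of them. Hence $j\Phi(\bp)$ digits have to be supplied in total, and $js_v$ is the least number that determines $j$ digits of every argument of $h_v$.

The function $\Phi$ is convex and piecewise linear, so \eqref{eq.s} is a linear program. Let $k_v\ge1$ be the largest number of node-disjoint directed paths from the inputs to $\pa(v)$, where a path may consist of one node.

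\begin{lemma}\label{lem.cut}
Let $v\in V$.
\begin{itemize}
\item[(i)] The minimum in \eqref{eq.s} is attained, and $k_v\le s_v\le t_v$. If $\beta_u\ge1$ for all $u\in A(v)\cap V$, then $s_v=k_v$.
\item[(ii)] For all $\bh\in\mH(\eta,K)$ and $j\in\N_0$, we have $N_j\big(F_v^\bh([-1,1]^d)\big)\le(2K+5)^{|\lambda|}\,2^{js_v}$.
\end{itemize}
\end{lemma}

\section{Deep Gaussian process priors on random trees}\label{sec.prior}

The prior should resolve $h_v$ finely only near the unknown set on which it is evaluated. We therefore index the Gaussian series at each node by a random tree.

\textbf{Step 0. The Gaussian processes.} For each integer $r\ge1$ fix a continuously differentiable Daubechies scaling function $\psi^0$ and wavelet $\psi^1$ such that $\psi^1$ is orthogonal to all polynomials of degree at most $r$, see \cite[Chapters 6--7]{Dau}. Let $S$ be a positive integer such that both are supported in $[-S,S]$. For $\be\in\{0,1\}^t$ put $\psi^\be(\bz)=\prod_i\psi^{e_i}(z_i)$. With a regularity parameter $b>0$ we always use the pair for $r=\lceil b\rceil$.

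The \emph{successors} of an index $(j,\bk)\in\N_0\times\Z^t$ are the $2^t$ indices $(j+1,\bk')$ with $\lfloor\bk'/2\rfloor=\bk$. The \emph{roots} are the indices $(0,\bk)$ with $|\bk|\le3S+1$. A \emph{tree} is a finite set $T$ of indices that contains all roots and in which every other element is a successor of an element of $T$. Its highest level is $J(T)$. Given $b$ and $T$, let
\begin{align}\label{eq.W}
W(\bz)=\sum_{(j,\bk)\in T}\ \sum_{\be\in\{0,1\}^t}2^{-jb}Z_{j\bk\be}\,\psi^\be(2^j\bz-\bk),\qquad\bz\in[-1,1]^t,
\end{align}
with independent standard normal variables $Z_{j\bk\be}$.

\textbf{Step 1. Composition.} A hyperparameter $\omega=(\lambda,\bb,\mathbf T,R)$ consists of a graph, a positive rational $b_v$ and a tree $T_v$ in dimension $t_v$ for each $v\in V$, and a positive integer $R$. Draw independent processes $W_v$ of the form \eqref{eq.W}, clip them to $(-1)\vee(W_v\wedge1)$, and compose the clipped processes along $\lambda$. Let $\Pi(\cdot|\omega)$ be the law of the output function. Let $\overline\Pi(\cdot|\omega)$ be its law conditionally on
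\[
\mD_\omega=\big\{\text{all variables }Z_{j\bk\be}\text{ lie in }[-R,R],\text{ and }[W_v]_{b_v\wedge1}\le R\text{ for all }v\in V\big\}.
\]
This event contains a neighbourhood of the origin in the finite-dimensional coefficient space, so it has positive probability.

\textbf{Step 2. The hyperprior.} Draw $\lambda$ from any distribution with $\gamma(\lambda)>0$ for all graphs. Draw $R$, and a numerator and a denominator for each $b_v$, independently from the law with mass $2^{-l}$ at $l=1,2,\dots$. Grow the trees $T_v$ independently from their roots, including each successor of an included index independently with probability $2^{-t_v-1}$. The mean offspring number is $1/2$, so the trees are almost surely finite. This defines a probability mass function $\gamma(\omega)$ on a countable set.

For the ordinary posterior we add a penalty. Let $B_v=\sup_\bz\sum_{\bk,\be}|\psi^\be(\bz-\bk)|$ for the wavelets used at $v$, and let $\alpha_v(\bb)$ be given by \eqref{eq.alpha} with $\bb$ in place of $\bbeta$. For $m\in\N$ put
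\[
M_{vj}(m)=\big\lceil RB_v\,2^{J(T_v)-j+2-jb_v+m/\alpha_v(\bb)}\big\rceil,\qquad H_\omega(m)=\sum_{v\in V}2^{t_v}\sum_{(j,\bk)\in T_v}\log M_{vj}(m),
\]
and
\begin{align}\label{eq.Psi}
\Psi_n(\omega)=\min_{m\in\N}\big\{n(R+1)^{2|V|}4^{-m}+H_\omega(m)\big\}.
\end{align}

\textbf{Step 3. The priors.} The \emph{plain} and the \emph{regularized} DGP prior are
\[
\Pi=\sum_\omega\gamma(\omega)\,\Pi(\cdot|\omega)\qquad\text{and}\qquad\overline\Pi_n\propto\sum_\omega\gamma(\omega)^2e^{-\Psi_n(\omega)}\,\overline\Pi(\cdot|\omega).
\]

\textbf{Comments on the construction.} Neither prior involves $\mu$, $K$, bounds on the smoothness, or the cut dimensions. The logarithm of the prior probability of a tree is of the order of its size. The prior therefore locates a low-dimensional set at constant cost per cube, whereas selecting the cubes one at a time would cost a logarithm for each. The number $H_\omega(m)$ bounds the entropy of the conditioned model at resolution $(R+1)^{|V|}2^{-m}$.

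\section{Main results}\label{sec.main}

For $0<\rho<1$ let $\Pi_\rho(\cdot|\bX,\bY)$ be the tempered posterior of the plain prior,
\[
\Pi_\rho(df|\bX,\bY)\propto\exp\Big(-\frac\rho2\sum_{i=1}^n\big(Y_i-f(\bX_i)\big)^2\Big)\,\Pi(df).
\]
For $\rho=1$ let $\Pi_1(\cdot|\bX,\bY)$ be the \emph{ordinary} posterior of the regularized prior $\overline\Pi_n$.

Let $\bh\in\mH(\eta,K)$. The data involve $h_v$ only on the compact set $E_v=F_v^\bh(\supp\mu)$. Accuracy $2^{-m}$ in the output requires resolving $h_v$ up to the level $J_v(m)=\lceil m/(\alpha_v\beta_v)\rceil$. We define
\begin{align}\label{eq.oracle}
\begin{split}
D_m&=\sum_{v\in V}\sum_{j=0}^{J_v(m)}\big(J_v(m)-j+1\big)N_j(E_v),\\
\eps_n(\bh,\mu)^2&=\min_{m\in\N}\Big\{4^{-m}+\frac{D_m+\log(1/\gamma(\lambda))}{n}\Big\}.
\end{split}
\end{align}

\begin{theorem}[Oracle inequality]\label{thm.oracle}
Let $0<\rho\le1$, $K>0$, and let $\eta=(\lambda,\bbeta)$ be any composition structure. There is a constant $L$, depending only on $\rho$, $K$, $|\lambda|$ and $\bbeta$, with the following property. For all $n\ge1$, all designs $\mu$, all $f^*=f_o^\bh$ with $\bh\in\mH(\eta,K)$, and all $\eps\ge\eps_n(\bh,\mu)$,
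\[
\E_{f^*}\big[\Pi_\rho\big(\|f-f^*\|_\mu>L\eps\,\big|\,\bX,\bY\big)\big]\le2e^{-n\eps^2}.
\]
\end{theorem}

Combining this with Lemma~\ref{lem.cut} gives the improvement of \cite[Theorem 2]{FSH}.

\begin{theorem}[Posterior contraction]\label{thm.rate}
Let $0<\rho\le1$, $K>0$, and let $\eta$ be any composition structure. There is a constant $L=L(\eta,K,\rho,\gamma)$ such that, for all $n\ge1$,
\[
\sup_\mu\ \sup_{f^*\in\mF(\eta,K)}\E_{f^*}\big[\Pi_\rho\big(\|f-f^*\|_\mu>L\,\fs_n(\eta)\,\big|\,\bX,\bY\big)\big]\le2e^{-n\fs_n(\eta)^2}.
\]
More generally, fix $C_0>0$ and numbers $d_v>0$, and restrict the suprema to those $\mu$ and $f^*=f_o^\bh$ for which $N_j(E_v)\le C_02^{jd_v}$ for all $j$ and $v$. Then the bound holds with $d_v$ in place of $s_v$ in \eqref{eq.new}, and with $L$ depending also on $C_0$ and the $d_v$.
\end{theorem}

\begin{remark}\label{rem.mean}
Since $n\eps_n(\bh,\mu)^2\ge1$, integrating the tail bound of Theorem~\ref{thm.oracle} gives
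\[
\E_{f^*}\int\|f-f^*\|_\mu^2\,\Pi_\rho(df|\bX,\bY)\le L^2\big(\eps_n(\bh,\mu)^2+2/n\big)\le3L^2\eps_n(\bh,\mu)^2.
\]
By Jensen's inequality, the posterior mean attains each contraction rate of this paper in mean square.
\end{remark}

\section{On the optimality of the rates}\label{sec.opt}

Denote the minimax risk for a known structure, radius and design by
\[
\mR_n(\eta,K,\mu)=\inf_{\widehat f}\ \sup_{f^*\in\mF(\eta,K)}\E_{f^*}\|\widehat f-f^*\|_\mu^2.
\]
Theorem~\ref{thm.rate} and Remark~\ref{rem.mean} show that $\mR_n(\eta,K,\mu)\le C\fs_n(\eta)^2$.

We call $\eta$ \emph{resonant} if there is an identity
\begin{align}\label{eq.res}
x_1+\dots+x_k=y_1+\dots+y_l,\qquad1\le k<l\le|\lambda|,
\end{align}
in which every term is a product of at most $|\lambda|$ factors $a_u^{\pm1}$ with $u\in V\setminus\{o\}$. The empty product is one. A structure with all $\beta_u\ge1$ is never resonant. For a fixed graph, the resonant $\bbeta$ form a Lebesgue null set. Indeed, once we fix which indices are below one, \eqref{eq.res} is one of finitely many Laurent polynomial equations in those indices. None of them holds identically, because each fails at $(1,\dots,1)$. The same argument applies if the indices are tied within layers.

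\begin{theorem}[Lower bound]\label{thm.lower}
Let $\mu$ have a bounded Lebesgue density. For every composition structure $\eta$ and every $K>0$ there is $c>0$ such that, for all $n\ge2$,
\[
\mR_n(\eta,K,\mu)\ge c\,(\log n)^{-|\lambda|}\,\fs_n(\eta)^2.
\]
The logarithmic factor can be omitted in each of the following cases:
\begin{itemize}
\item[(a)] $\eta$ is not resonant;
\item[(b)] the maximum in \eqref{eq.new} is attained at a node $v$ with $s_v=k_v$;
\item[(c)] the maximum in \eqref{eq.new} is attained at a node $v$ for which \eqref{eq.s} has a unique minimizer.
\end{itemize}
\end{theorem}

In particular, $\fr_n(\eta)$ is the minimax rate up to logarithmic factors if and only if it equals $\fs_n(\eta)$. In the remaining resonant cases we do not know whether the minimax rate is a pure power of $n$. The next theorem shows that, for the least favourable design, the posterior attains this rate in any case.

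\begin{theorem}[Minimax optimality for all structures]\label{thm.exact}
Let $0<\rho\le1$, $K>0$, and let $\eta$ be any composition structure. Put $\fm_n=\sup_\mu\mR_n(\eta,K,\mu)^{1/2}$. There is a constant $L=L(\eta,K,\rho,\gamma)$ such that, for all $n\ge1$,
\[
\sup_\mu\ \sup_{f^*\in\mF(\eta,K)}\E_{f^*}\big[\Pi_\rho\big(\|f-f^*\|_\mu>L\,\fm_n\,\big|\,\bX,\bY\big)\big]\le2e^{-n\fm_n^2}.
\]
\end{theorem}

\section{Examples}\label{sec.examples}

\subsection{Feature expansions}
Suppose that $k$ features are computed from each covariate and then combined:
\[
f^*(\bx)=g\big(h_{11}(x_1),\dots,h_{1k}(x_1),\dots,h_{d1}(x_d),\dots,h_{dk}(x_d)\big).
\]
Let the $h_{il}$ have smoothness $\beta_0$, put $a=\beta_0\wedge1$, and let $g$ have smoothness $\beta_1\ge1$. For the output node, \eqref{eq.s} splits into $d$ copies of $\min_{p\ge0}\{p+k(1-ap)_+\}$. Hence $t_o=dk$, while $s_o=d\min(k,1/a)$, and
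\[
\fs_n(\eta)=n^{-\frac{\beta_0}{2\beta_0+1}}\vee n^{-\frac{\beta_1}{2\beta_1+d\min(k,1/a)}}.
\]
For $d=k=\beta_1=10$ and $\beta_0=1$ we get $\fr_n(\eta)=n^{-1/12}$. Viewing $f^*$ as a Lipschitz function of ten variables also gives $n^{-1/12}$. The posterior contracts at the rate $n^{-1/3}$, and this is minimax.

\subsection{Layered models}
Consider $f^*=h_q\circ\dots\circ h_0$ with $h_i:[-1,1]^{d_i}\to[-1,1]^{d_{i+1}}$ of smoothness $\beta_i$, and put $a_i=\beta_i\wedge1$. If consecutive layers are fully connected, the components of $h_i$ have cut dimension
\[
s_i=\min_{0\le l\le i}\ \frac{d_l}{a_l\cdots a_{i-1}}.
\]
To see this, note that $\bp$ may be taken constant within layers. Then $\Phi=\sum_ld_lc_l$, where $c_l$ is the summand of \eqref{eq.Phi} in layer $l$. Feasibility forces $\sum_lc_l\,a_l\cdots a_{i-1}\ge1$, and the minimum is reached with a single non-zero $c_l$.

The classes of \cite{SH} are finite unions over all wirings with in-degrees $t_i$. If all $\beta_i\ge1$, the largest value of $k_v$ for a component of $h_i$ is $\min(t_i,d_0,\dots,d_i)$. For a bounded design density, the minimax rate over the union is therefore
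\[
\max_i\,n^{-\beta_i/(2\beta_i+\min(t_i,d_0,\dots,d_i))},
\]
with no condition on the widths. For general $\bbeta$, the minimax exponent is that of the largest $\fs_n(\eta)$ over the wirings.

\subsection{Low-dimensional designs and irrelevant covariates}
Suppose that $N_j(\supp\mu)\le C_02^{jd^*}$ for all $j$ and some $d^*>0$, and that all $\beta_v\ge1$. The maps $F_v^\bh$ are then Lipschitz, so Theorem~\ref{thm.rate} applies with $d_v=s_v\wedge d^*$.

The constants in Theorem~\ref{thm.oracle} and Lemma~\ref{lem.cut} do not depend on $d$. Let $\gamma$ choose the number of edges $l$ with probability $2^{-l}$ and then choose uniformly among the at most $(l(d+l))^l$ graphs with $l$ edges. The contraction rate is then $\fs_n(\eta)+\sqrt{\log(2d)/n}$, uniformly in $d$.

\section{Discussion}\label{sec.disc}

The main theorem of \cite{FSH} covers a general family of Gaussian processes, whereas our results concern the tree-indexed series \eqref{eq.W}. As in \cite{FSH}, the noise level and the bound on $|f^*|$ are known, and the result for the ordinary posterior uses a conditioned prior that depends on $n$. We do not know whether the ordinary posterior of the plain prior achieves the same rates. We have not addressed the cost of sampling.

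Resonant structures lead to a geometric question. Let three $2/3$-H\"older nodes each read the same two inputs and feed the output. Then $s_o=3$, and $1+1=\frac23+\frac23+\frac23$ is a resonance. To remove the logarithm from Theorem~\ref{thm.lower} by our method, one needs $2/3$-H\"older maps that spread the area of a square evenly over a three-dimensional region. This is closely related to Arnold's problem on space-filling surfaces, which was solved only recently \cite{BP,Shchepin}. Whether such critical maps exist on every graph is left open here.

\appendix
\section{Proofs}

We use Whitney's extension theorem in the following form \cite[Chapter VI, \S2]{Stein}: every $h$ on $[-1,1]^t$ has a compactly supported extension $\bar h$ to $\R^t$ with $\|\bar h\|_{C^\beta}\le C(t,\beta)\|h\|_{C^\beta}$.

\subsection{Proofs for Section~\ref{sec.model}}

\begin{proof}[Proof of Lemma~\ref{lem.cut}]
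(i) Write $c_u=(p_u-a_uq_u)_+$. We have $p_u=c_u$ for an input, and $p_u\le c_u+p_w$ for $w\in\pa(u)$. So $p_u$ is at most the sum of the $c_w$ along any path from an input to $u$. In particular,
\begin{align}\label{eq.coercive}
\max_up_u\le\Phi(\bp),
\end{align}
and the minimum is attained. Summing over $k_v$ disjoint paths gives $s_v\ge k_v$. Taking for $\bp$ the indicator of $\pa(v)$ gives $s_v\le t_v$.

By Menger's theorem, some set $U$ of $k_v$ nodes meets all paths from the inputs to $\pa(v)$. Put $p_u=1$ if all paths from the inputs to $u$ meet $U$, and $p_u=0$ otherwise. This vector is feasible. If $p_u=1$ and $u\notin U$, then $u$ is not an input and $q_u=1$. When all $a_u=1$, only the nodes of $U$ contribute to $\Phi(\bp)$, so $s_v\le k_v$.

(ii) Let $\bp$ be a minimizer. For each $\bx$ and each $u\in A(v)$, record the dyadic interval of level $\lceil jp_u\rceil$ that contains $f_u^\bh(\bx)$. This record determines the cube of level $j$ that contains $F_v^\bh(\bx)$. We count the records node by node, in increasing order. An input has at most $5\cdot2^{jp_u}$ possible entries. For $u\in V$, the entries of the parents confine $F_u^\bh(\bx)$ to a set of diameter at most $2^{-jq_u}$. They therefore confine $f_u^\bh(\bx)$ to a set of diameter at most $K2^{-ja_uq_u}$, which leaves at most $(2K+2)2^{jc_u}$ entries. The product of these counts is at most $(2K+5)^{|\lambda|}2^{j\Phi(\bp)}$.
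\end{proof}

\subsection{Proofs for Section~\ref{sec.main}}

Up to the end of the proof of Theorem~\ref{thm.oracle}, constants depend only on $K$, $|\lambda|$ and $\bbeta$ unless stated otherwise. The first lemma is a pointwise version of \cite[Lemma 3]{SH} for general graphs.

\begin{lemma}\label{lem.stab}
Let $\bg$ and $\bh$ be families of maps $[-1,1]^{t_v}\to[-1,1]$ on the same graph, with $[g_v]_{a_v}\le R$ for all $v$. Let $A\ge1$, $0<\delta\le1$ and $\bx\in[-1,1]^d$. If $|g_v-h_v|\le A\delta^{1/\alpha_v}$ at the point $F_v^\bh(\bx)$ for every $v$, then $|f_o^\bg(\bx)-f_o^\bh(\bx)|\le A(R+1)^{|V|}\delta$.
\end{lemma}

\begin{proof}
We show by induction that $|f_v^\bg(\bx)-f_v^\bh(\bx)|\le A(R+1)^i\delta^{1/\alpha_v}$ for $v=d+i$. The error at the inputs is zero, and $\alpha_w\le a_v\alpha_v$ for $w\in\pa(v)\cap V$. The induction hypothesis thus gives
\[
|F_v^\bg(\bx)-F_v^\bh(\bx)|^{a_v}\le A(R+1)^{i-1}\delta^{1/\alpha_v}.
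\]
By the triangle inequality, the error at $v$ is at most $\big(RA(R+1)^{i-1}+A\big)\delta^{1/\alpha_v}\le A(R+1)^i\delta^{1/\alpha_v}$.
\end{proof}

Let $\Gamma=\Pi$ if $\rho<1$, and let $\Gamma=\sum_\omega\gamma(\omega)^2e^{-\Psi_n(\omega)}\overline\Pi(\cdot|\omega)$ if $\rho=1$. In both cases $\Pi_\rho(df|\bX,\bY)\propto\ell_n(f)^\rho\,\Gamma(df)$, where
\[
\ell_n(f)=\exp\Big(\sum_{i=1}^n\xi_i\,(f-f^*)(\bX_i)-\frac12\sum_{i=1}^n(f-f^*)(\bX_i)^2\Big).
\]

\textbf{Prior mass.} The next lemma contains the multiscale estimate that avoids logarithmic factors.

\begin{lemma}\label{lem.mass}
In the setting of Theorem~\ref{thm.oracle} there are constants $C$ and $m_0$ such that, for all $m\ge m_0$,
\[
\Gamma\Big(f:\ \sup_{\supp\mu}|f-f^*|\le C2^{-m}\Big)\ge\gamma(\lambda)^2\exp\big(-C(D_m+n4^{-m})\big).
\]
\end{lemma}

\begin{proof}
We exhibit one suitable $\omega$, with graph $\lambda$. Choose $m_0$ with $m_0\beta_v\ge2$ for all $v$, and put $b_v=\lfloor m\beta_v\rfloor/m$. In Steps 1--3 we fix $v$, drop it from the notation, and write $J=J_v(m)$. We have
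\begin{align}\label{eq.b}
\beta/2\le b\le\beta,\qquad j(\beta-b)\le J/m\le C\quad(0\le j\le J).
\end{align}
Moreover $\lceil b\rceil\in\{\lceil\beta\rceil-1,\lceil\beta\rceil\}$, so at most two wavelet pairs occur as $m$ varies.

\emph{Step 1: the tree.} Let $T$ consist of the roots and of all $(j,\bk)$ with $1\le j\le J$ and $\dist(\bk,2^jE)\le3S$. For such an index, $\dist(\lfloor\bk/2\rfloor,2^{j-1}E)\le(3S+1)/2\le3S$. For $j=1$ this implies that $(0,\lfloor\bk/2\rfloor)$ is a root. So $T$ is a tree. It has $J(T)=J$, and
\begin{align}\label{eq.count}
|\{\bk:(j,\bk)\in T\}|\le(6S+3)^tN_j(E),\qquad0\le j\le J.
\end{align}

\emph{Step 2: the approximation.} Let $\bar h$ be the extension of $h$. Put $\theta_{j\bk\be}=2^{jt}\int\bar h(\by)\psi^\be(2^j\by-\bk)\,d\by$ if $j=0$ or $\be\ne\mathbf0$, and $\theta_{j\bk\be}=0$ otherwise. Taylor's formula and the vanishing moments give $|\theta_{j\bk\be}|\le C2^{-j\beta}$. Hence the wavelet expansion $\bar h=\sum_{j,\bk,\be}\theta_{j\bk\be}\psi^\be(2^j\cdot-\bk)$ converges uniformly. Let $h_T$ be its part with $(j,\bk)\in T$.

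Only indices with $|\bk-2^j\bz|\le S$ contribute to the value or the gradient at $\bz$. Call them \emph{active} at $\bz$. If $\bz\in E$, all active indices of level at most $J$ belong to $T$. Therefore
\begin{align}\label{eq.approx}
\sup_E|h_T-h|\le C2^{-J\beta}.
\end{align}

We claim that $[h_T]_a\le C$ on $[-1,1]^t$. For $\beta\ne1$ this follows from
\[
|h_T(\bz)-h_T(\bz')|\le C\sum_{j\ge0}2^{-j\beta}\big(1\wedge2^j|\bz-\bz'|\big)\le C|\bz-\bz'|^{\beta\wedge1}.
\]
Let $\beta=1$, fix $\bz\in[-1,1]^t$, and let $l$ be the least $j\ge1$ such that $j>J$ or $2^j\dist(\bz,E)>2S$. All active indices of level below $l$ belong to $T$. No active index of level $j>l$ does, because then $j>J$ or $2^j\dist(\bz,E)>4S$. Level $l$ contributes at most $C$ to $|\nabla h_T(\bz)|$. The lower levels contribute $\nabla P_l\bar h(\bz)$, where the multiresolution projection $P_l$ has the kernel
\[
P_l(\bz,\by)=2^{lt}\sum_\bk\psi^{\mathbf0}(2^l\bz-\bk)\psi^{\mathbf0}(2^l\by-\bk).
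\]
This kernel integrates to one in $\by$ and vanishes for $|\bz-\by|>2S2^{-l}$. Since $\bar h$ is Lipschitz,
\[
|\nabla P_l\bar h(\bz)|=\Big|\int\nabla_\bz P_l(\bz,\by)\big(\bar h(\by)-\bar h(\bz)\big)\,d\by\Big|\le C.
\]
This proves the claim.

\emph{Step 3: a coefficient event.} Let $\mA_v$ be the event that
\[
|2^{-jb}Z_{j\bk\be}-\theta_{j\bk\be}|\le2^{-J\beta-(J-j)}\qquad\text{for all }(j,\bk)\in T\text{ and all }\be.
\]
On $\mA_v$ we have $\|W-h_T\|_\infty\le C2^{-J\beta}$ and $[W-h_T]_1\le C2^{J(1-\beta)}$. Interpolating between these bounds gives $[W-h_T]_a\le C2^{J(a-\beta)}\le C$. Together with Step 2, \eqref{eq.b} and $J\beta\ge m/\alpha$, this shows that on $\mA_v$
\begin{align}\label{eq.onA}
\max|Z_{j\bk\be}|\le C,\qquad[W]_{b\wedge1}\le2[W]_a\le C,\qquad\sup_E|W-h|\le C2^{-m/\alpha}.
\end{align}
The event $\mA_v$ restricts $Z_{j\bk\be}$ to a subinterval of $[-C,C]$. By \eqref{eq.b}, its length is at least $2^{jb-J\beta-(J-j)}\ge c2^{-(1+\beta)(J-j)}$. Using \eqref{eq.count}, we get
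\begin{align}\label{eq.PA}
-\log\P(\mA_v)\le C\sum_{j=0}^J(J-j+1)N_j(E).
\end{align}

\emph{Step 4: the conditional prior mass.} Let $R$ be a fixed integer exceeding the constants in \eqref{eq.onA}. This completes the choice of $\omega$, and $\mA=\bigcap_v\mA_v\subseteq\mD_\omega$. By \eqref{eq.PA},
\[
\P(\mA|\mD_\omega)\ge\P(\mA)\ge e^{-CD_m}.
\]
Clipping is $1$-Lipschitz and leaves $h_v$ unchanged. So \eqref{eq.onA} and Lemma~\ref{lem.stab} show that, on $\mA$, the DGP is within $C2^{-m}$ of $f^*$ on $\supp\mu$.

\emph{Step 5: the weight of $\omega$.} Since $(1-2^{-t-1})^{2^t}\ge1/2$, a tree $T$ in dimension $t$ has probability at least $2^{-(t+2)|T|}$. The value $b_v$ has probability at least $2^{-m(1+\beta_v)}$. We have $|T_v|\le CD_m$ and $m\le CD_m$, so $\gamma(\omega)\ge\gamma(\lambda)e^{-CD_m}$.

The map $\bb\mapsto1/\alpha_v(\bb)$ is Lipschitz on $\prod_u[\beta_u/2,\beta_u]$. Hence $m/\alpha_v(\bb)\le m/\alpha_v+C\le J_v(m)\beta_v+C$. With \eqref{eq.b} we obtain $\log M_{vj}(m)\le C(J_v(m)-j+1)$, and \eqref{eq.count} gives $H_\omega(m)\le CD_m$. Thus $\Psi_n(\omega)\le C(n4^{-m}+D_m)$. Keeping only the term $\omega$ in $\Gamma$ proves the lemma.
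\end{proof}

\textbf{The likelihood away from the truth.}

\begin{lemma}\label{lem.num}
Let $c_1=1/32$, and $c_\rho=\rho(1-\rho)/8$ for $\rho<1$. For all $r>0$,
\[
\E_{f^*}\Big[\Big(\int_{\|f-f^*\|_\mu>r}\ell_n(f)^\rho\,\Gamma(df)\Big)^{1/2}\Big]\le e^{-c_\rho nr^2}.
\]
\end{lemma}

\begin{proof}
All functions take values in $[-1,1]$, and $e^{-y}\le1-y/2$ for $0\le y\le1$. Hence, for $0<\tau<1$,
\begin{align}\label{eq.renyi}
\E_{f^*}\ell_n(f)^\tau=\Big(\int e^{-\tau(1-\tau)(f-f^*)^2/2}\,d\mu\Big)^n\le e^{-n\tau(1-\tau)\|f-f^*\|_\mu^2/4}.
\end{align}
For $\rho<1$, the claim follows from Jensen's inequality and Fubini's theorem.

Let $\rho=1$ and fix $\omega$. Let $m$ attain the minimum in \eqref{eq.Psi}, and put $\delta=(R+1)^{|V|}2^{-m}$, so that $\Psi_n(\omega)=n\delta^2+H_\omega(m)$. Divide the range $[-R,R]$ of each coefficient of level $j$ at node $v$ into $M_{vj}(m)$ equal intervals. This partitions $\mD_\omega$ into at most $e^{H_\omega(m)}$ cells. Within a cell, two realizations of $W_v$ differ uniformly by at most
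\[
\sum_{j=0}^{J(T_v)}B_v2^{-jb_v}\frac{2R}{M_{vj}(m)}\le2^{-m/\alpha_v(\bb)}.
\]
By Lemma~\ref{lem.stab}, applied with $\bb$ in place of $\bbeta$, the two output functions differ uniformly by at most $\delta$.

Let $I$ be a non-empty intersection of a cell with $\{\|f-f^*\|_\mu>r\}$, and let $g$ be the output function of one point of $I$. Write $Q$ for the conditioned law of the coefficients. The Cauchy--Schwarz inequality gives
\[
\E_{f^*}\Big[\Big(\int_I\ell_n(f)\,dQ\Big)^{1/2}\Big]\le\Big(\E_{f^*}\ell_n(g)^{1/2}\Big)^{1/2}\Big(\int_I\E_{f^*}\big[\ell_n(f)\ell_n(g)^{-1/2}\big]\,dQ\Big)^{1/2}.
\]
By \eqref{eq.renyi}, the first factor is at most $e^{-nr^2/32}$. Integrating out the noise, we find for $f$ arising from $I$ that
\[
\E_{f^*}\big[\ell_n(f)\ell_n(g)^{-1/2}\big]=\Big(\int e^{-\frac18(g-f^*)^2-\frac12(g-f^*)(f-g)}\,d\mu\Big)^n\le e^{n\delta^2/2},
\]
because $-x^2/8-xy/2\le y^2/2$. Another application of Cauchy--Schwarz gives $\sum_IQ(I)^{1/2}\le e^{H_\omega(m)/2}$. The square root is subadditive, so the expectation in the lemma is at most
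\[
\sum_\omega\gamma(\omega)\,e^{-\Psi_n(\omega)/2}\,e^{H_\omega(m)/2+n\delta^2/4}\,e^{-nr^2/32}\le e^{-nr^2/32}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.oracle}]
Let $m$ attain the minimum in \eqref{eq.oracle}. If $m<m_0$, the event in the theorem is empty for $L\ge2^{m_0+1}$. Otherwise Lemma~\ref{lem.mass} provides a constant $C_1\ge2$ such that $B=\{f:\sup_{\supp\mu}|f-f^*|\le C_1\eps\}$ satisfies $\Gamma(B)\ge e^{-C_1^2n\eps^2}$. Let $\Delta=\Gamma(B)^{-1}\int_B(f-f^*)\,\Gamma(df)$. By Jensen's inequality,
\[
\int\ell_n(f)^\rho\,\Gamma(df)\ge\Gamma(B)\exp\Big(\rho\sum_i\xi_i\Delta(\bX_i)-\frac\rho2C_1^2n\eps^2\Big).
\]
Given the design, $\sum_i\xi_i\Delta(\bX_i)$ is centred normal with variance at most $C_1^2n\eps^2$. It is below $-C_1^2n\eps^2$ with probability at most $e^{-C_1^2n\eps^2/2}\le e^{-n\eps^2}$. Outside that event, the last display is at least $e^{-3C_1^2n\eps^2}$. A probability is at most its square root, so Lemma~\ref{lem.num} yields
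\[
\E_{f^*}\big[\Pi_\rho(\|f-f^*\|_\mu>L\eps\,|\,\bX,\bY)\big]\le e^{-n\eps^2}+e^{(3C_1^2/2-c_\rho L^2)n\eps^2}.
\]
It remains to take $L\ge2^{m_0+1}$ with $c_\rho L^2\ge1+3C_1^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rate}]
By Lemma~\ref{lem.cut}(ii), the first statement is the case $d_v=s_v$ of the second. Let $\kappa=\max_vd_v/(\alpha_v\beta_v)$. The asserted rate is $n^{-1/(2+\kappa)}$. Since $d_v>0$, we have $\sum_{j\le J}(J-j+1)2^{jd_v}\le C2^{Jd_v}$, and so $D_m\le C2^{m\kappa}$. The choice $m=1+\lfloor(\log_2n)/(2+\kappa)\rfloor$ gives $\eps_n(\bh,\mu)\le Cn^{-1/(2+\kappa)}$ for some $C\ge1$. Apply Theorem~\ref{thm.oracle} with $\eps$ equal to this bound.
\end{proof}

\subsection{Proofs for Section~\ref{sec.opt}}

Constants may now depend on $\eta$ and on the H\"older radii. In Lemma~\ref{lem.random} and Theorem~\ref{thm.lower} they may also depend on the bound for the design density.

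\textbf{Reduction to a collision probability.} We first show that the H\"older radius plays no role.

\begin{lemma}\label{lem.scale}
Given $\eta$, $K$ and $K'$, there are numbers $r_u\in\{1,\frac12,\frac14,\dots\}$ with the following property. For every family $\bg$ of functions $g_v:\R^{t_v}\to\R$ with $\|g_v\|_{C^{\beta_v}}\le K'$, there is $\bh\in\mH(\eta,K)$ such that $f_u^\bh=r_uf_u^\bg$ on $[-1,1]^d$ for all nodes $u$.
\end{lemma}

\begin{proof}
Put $r_u=1$ for the inputs and $h_v(\bz)=r_vg_v\big((z_w/r_w)_{w\in\pa(v)}\big)$. Then $\|h_v\|_{C^{\beta_v}}\le r_vK'\max_{w\in\pa(v)}r_w^{-\beta_v}$. Choose the $r_v$ in increasing order of $v$ so that this is at most $K\wedge1$.
\end{proof}

By the extension theorem, the lemma also applies to families in $\mH(\eta,K')$. The next lemma is an application of Assouad's method. As in \cite{SH}, power functions carry the perturbation to the output.

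\begin{lemma}\label{lem.assouad}
Let $v\in V$ and $\bg\in\mH(\eta,K')$. Let $\mu$ be any design, and let $\nu$ be its image under $F_v^\bg$. Suppose that $\sum_Q\nu(Q)^2\le1/N$, where the sum runs over the dyadic cubes of level $J$. Then, with $c=c(\eta,K,K')>0$,
\[
\mR_n(\eta,K,\mu)\ge c\min\big(4^{-J\alpha_v\beta_v},\,N/n\big).
\]
\end{lemma}

\begin{proof}
Write $t=t_v$, $Q_\bk=2^{-J}(\bk+[0,1)^t)$ and $Q_\bk^+=2^{-J}(\bk+[-1,2)^t)$. By Cauchy--Schwarz, $\sum_\bk\nu(Q_\bk)\nu(Q_\bk^+)\le3^t/N$. By Markov's inequality, the cubes $Q_\bk$ with $\nu(Q_\bk^+)\le2\cdot3^t/N$ carry mass at least $1/2$. Restricting to one residue class of $\bk$ modulo $3$, we obtain a finite set $I$ of such indices for which the $Q_\bk^+$ are disjoint, each $\nu(Q_\bk)>0$, and $\sum_{\bk\in I}\nu(Q_\bk)\ge3^{-t}/2$.

Fix a smooth $\phi:\R^t\to[0,1]$ that equals one on $[0,1]^t$ and has compact support in $(-1,2)^t$. Define $\theta>0$ by
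\[
\theta^{2\alpha_v}=\min\big(4^{-J\alpha_v\beta_v},\,N/(2\cdot3^tn)\big).
\]
For $\sigma\in\{0,1\}^I$, replace $g_v$ by $\theta\sum_{\bk\in I}\sigma_\bk\phi(2^J\cdot-\bk)$. Its $C^{\beta_v}$-norm is bounded because $\theta\le2^{-J\beta_v}$. Take a path from $v$ to $o$ that realizes $\alpha_v$. For each edge $(w,u)$ on this path, replace $g_u$ by $\bz\mapsto z_w$ if $a_u=1$, and by $\bz\mapsto|z_w|^{a_u}$ otherwise. No node of $A(v)$ is changed, so $F_v^\bg$ is unchanged. By Lemma~\ref{lem.scale}, the class $\mF(\eta,K)$ contains all the functions
\[
f_\sigma=\sum_{\bk\in I}\sigma_\bk\chi_\bk,\qquad\chi_\bk=r_o\,\theta^{\alpha_v}\,\phi(2^JF_v^\bg-\bk)^{\alpha_v}.
\]
The $\chi_\bk$ are orthogonal in $L^2(\mu)$, and $r_o^2\theta^{2\alpha_v}\nu(Q_\bk)\le\|\chi_\bk\|_\mu^2\le1/n$.

If $\sigma$ and $\sigma'$ differ only at $\bk$, the two laws of the sample have Kullback--Leibler divergence $n\|\chi_\bk\|_\mu^2/2\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. For an estimator $\widehat f$, put $\widehat\sigma_\bk=\int\widehat f\chi_\bk\,d\mu/\|\chi_\bk\|_\mu^2$. Bessel's inequality gives
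\[
\|\widehat f-f_\sigma\|_\mu^2\ge\sum_{\bk\in I}\|\chi_\bk\|_\mu^2\,(\widehat\sigma_\bk-\sigma_\bk)^2.
\]
By the total variation bound, the average over $\sigma$ of $\P_{f_\sigma}(|\widehat\sigma_\bk-\sigma_\bk|\ge1/2)$ is at least $1/4$. The average risk is therefore at least $r_o^2\theta^{2\alpha_v}3^{-t}/32$.
\end{proof}

\textbf{Random maps attain the cut dimension.} A \emph{network} $G$ is a directed acyclic graph with at most $|\lambda|$ edges and a terminal node $v$ to which every node has a path. Its parentless nodes are distinct inputs. The remaining nodes other than $v$ are called \emph{inner}, and each carries a number $a_u\in(0,1]$. We define $\Phi$ and $s(G)$ by \eqref{eq.Phi} and \eqref{eq.s}. The nodes $A(v)\cup\{v\}$ of a composition structure form a network $G_v$ with $s(G_v)=s_v$.

A family of maps $g_u:[-1,1]^{\pa(u)}\to[-1,1]$ at the inner nodes is \emph{admissible} if $g_u$ is linear when $a_u=1$, and $[g_u]_{a_u}\le C$ otherwise. Here $C$ may depend on the network but not on the level $J$ below.

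\begin{lemma}\label{lem.random}
Let $\mu$ have a bounded density, let $\bX,\bX'\sim\mu$ be independent, and let $G$ be a network. For every $J\ge1$ there is an admissible family $\bg$ with
\[
\P\big(|F_v^\bg(\bX)-F_v^\bg(\bX')|\le2^{-J}\big)\le CJ^{|\lambda|}2^{-Js(G)}.
\]
If \eqref{eq.s} has a unique minimizer for $G$, the factor $J^{|\lambda|}$ can be omitted.
\end{lemma}

\begin{proof}
We draw the maps at random, using independent variables $U,U'$ that are uniform on $[-1,1]$. If $a_u=1$, let $g_u(\bz)=|\pa(u)|^{-1}\sum_wU_{uw}z_w$. If $a_u<1$, let
\[
g_u(\bz)=\frac{1-2^{-a_u}}{2|\pa(u)|}\sum_{w\in\pa(u)}\sum_{l\ge0}2^{-la_u}\big(U_{uwl}\cos(2^lz_w)+U'_{uwl}\sin(2^lz_w)\big).
\]
Every realization is admissible, because $\sum_l2^{-la}(1\wedge2^l\tau)\le C\tau^a$ for $a<1$. We claim that, for $\bz\ne\bz'$ and $r>0$,
\begin{align}\label{eq.small}
\P\big(|g_u(\bz)-g_u(\bz')|\le r\big)\le Cr\,|\bz-\bz'|^{-a_u}.
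\end{align}
The difference is a sum of independent terms, so it suffices that one term is uniform on an interval of length at least $c|\bz-\bz'|^{a_u}$. Pick $w$ with $|z_w-z_w'|=|\bz-\bz'|$. If $a_u=1$, the term with index $w$ has this property. If $a_u<1$, take $l\ge0$ with $1<2^l|z_w-z_w'|\le2$. Then $|e^{\mathrm i2^lz_w}-e^{\mathrm i2^lz_w'}|\ge2\sin(1/2)$, so the cosine or the sine term with index $(w,l)$ has it.

By \eqref{eq.small} and induction, $f_u^\bg(\bX)\ne f_u^\bg(\bX')$ almost surely for all $u\ne v$. Define random integers $P_u\ge0$ by
\[
2^{-P_u}<|f_u^\bg(\bX)-f_u^\bg(\bX')|\le2^{1-P_u}.
\]
Fix a vector $\bp$ of non-negative integers. Since the density is bounded, the probability that $P_i=p_i$ for all inputs $i$ of $G$ is at most $C\prod_i2^{-p_i}$. Now reveal the maps in topological order. If $P_w=p_w$ for all $w\in\pa(u)$, the two arguments of $g_u$ are more than $2^{-q_u}$ apart. By \eqref{eq.small}, the conditional probability of $P_u=p_u$ is then at most $1\wedge C2^{a_uq_u-p_u}\le C2^{-(p_u-a_uq_u)_+}$. Hence $\P(P_u=p_u\text{ for all }u)\le C2^{-\Phi(\bp)}$. The average over $\bg$ of the probability in the lemma is thus at most
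\begin{align}\label{eq.sum}
C\sum_{\bp}2^{-\Phi(\bp)},
\end{align}
where $\bp$ runs over the non-negative integer vectors with $p_w\ge J$ for all $w\in\pa(v)$. It suffices to bound this sum.

As $\Phi$ is positively homogeneous, every term has $\Phi(\bp)\ge Js(G)$. By \eqref{eq.coercive}, at most $(i+1)^{|\lambda|}$ terms have $\Phi(\bp)<i+1$. So \eqref{eq.sum} is at most
\[
C\sum_{i\ge\lfloor Js(G)\rfloor}(i+1)^{|\lambda|}2^{-i}\le CJ^{|\lambda|}2^{-Js(G)}.
\]
Suppose that the minimizer $\bp^*$ is unique. A convex piecewise linear function on a polyhedron grows at least linearly away from a unique minimizer. Applying this to $\bp/J$ gives $\Phi(\bp)\ge Js(G)+c\sum_u|p_u-Jp_u^*|$. Summing geometric series, we bound \eqref{eq.sum} by $C2^{-Js(G)}$.
\end{proof}

\textbf{Removing ties between cuts.} Nodes with $a_u=1$ often produce several minimizers. We remove these ties with two operations on networks:
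\begin{itemize}
\item[(O1)] pass to a subgraph that is again a network with terminal node $v$;
\item[(O2)] if an inner node $u$ has $a_u=1$ and a single parent $w$, delete $u$ and join $w$ to all children of $u$.
\end{itemize}
An admissible family on the new network induces one on the old network. One ignores the unused arguments, puts the zero map at inner nodes deleted by (O1), and puts the identity at a node deleted by (O2). Every coordinate of $F_v$ in the new network is then a coordinate of $F_v$ in the old one. The bound of Lemma~\ref{lem.random} therefore transfers from the new network to the old.

\begin{lemma}\label{lem.unique}
If $\eta$ is not resonant, then $G_v$ can be transformed by (O1) and (O2) into a network $G$ with $s(G)\ge s_v$ for which \eqref{eq.s} has a unique minimizer.
\end{lemma}

\begin{proof}
\emph{Step 1: duality.} For weights $\zeta_{wu}\ge0$ on the edges of a network, let $\In(u)$ and $\Out(u)$ be the total weights entering and leaving $u$. Call $\zeta$ a \emph{flow} if $\Out(u)\le1$ for all $u\ne v$ and $\In(u)=a_u\Out(u)$ for all inner $u$. Its value is $\In(v)$. Put $q_v=1$. For every flow and every feasible $\bp$,
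\begin{align}\label{eq.dual}
\Phi(\bp)\ge\sum_{u\ne v}\Out(u)(p_u-a_uq_u)=\In(v)+\sum_{(w,u)}\zeta_{wu}(p_w-q_u)\ge\In(v).
\end{align}

We show that some flow has value $s(G)$. The number $s(G)$ is the minimum of $\sum_uc_u$ over $c_u,p_u\ge0$ subject to the following constraints: $c_i\ge p_i$ for the inputs, $c_u+a_up_w\ge p_u$ for the edges $(w,u)$ with $u\ne v$, and $p_w\ge1$ for the edges $(w,v)$. Linear programming duality provides corresponding multipliers $y_i,y_{wu},y_{wv}\ge0$ with $\sum_wy_{wv}=s(G)$. Put $y_u=\sum_wy_{wu}$ for inner $u$, and set $\zeta_{wu}=a_uy_{wu}$ and $\zeta_{wv}=y_{wv}$. The dual constraints read $\Out(u)\le y_u\le1$ for all $u\ne v$. So $\In(u)=a_uy_u\ge a_u\Out(u)$ at inner nodes. Going through the inner nodes in reverse topological order, we decrease the incoming weights until equality holds. The result is a flow of value $s(G)$.

\emph{Step 2: a minimal network.} Among the networks that can be obtained from $G_v$ and satisfy $s(G)\ge s_v$, take one with the fewest edges. It has two properties.
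\begin{itemize}
\item[(P1)] Every flow of value $s(G)$ is positive on every edge. Otherwise its support would be a smaller network carrying a flow of the same value.
\item[(P2)] Every inner node with $a_u=1$ has at least two parents. Otherwise we could apply (O2) and send the flow through $u$ directly from $w$ to the children of $u$. This preserves the value and reduces the number of edges.
\end{itemize}
Fix a flow $\zeta$ of value $s(G)$. Call $u\ne v$ \emph{slack} if $\Out(u)<1$. For any minimizer $\bp$, equality holds throughout \eqref{eq.dual}. By (P1), this means that
\begin{align}\label{eq.slack}
p_w=q_u\ \text{ for every edge }(w,u),\qquad p_u=a_uq_u\ \text{ for every slack node }u.
\end{align}

\emph{Step 3: an identity from two minimizers.} Suppose that $\bp\ne\bp'$ are minimizers. Write $\dot p_u=p_u'-p_u$ and $\dot q_u=q_u'-q_u$. By \eqref{eq.slack}, each edge $e=(w,u)$ carries a number $\delta_e=\dot p_w=\dot q_u$. Choose $e_0$ with $\delta_{e_0}\ne0$.

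Call two edges adjacent if they have the same tail, or the same head, or if one enters and the other leaves the same slack node. Let $\mE$ be the connected component of $e_0$. By \eqref{eq.slack}, the numbers on adjacent edges are equal or differ by a factor $a_u^{\pm1}$. For $e\in\mE$, the ratio $\delta_e/\delta_{e_0}$ is thus a product of at most $|\lambda|-1$ such factors. In particular $\delta_e\ne0$, so no edge of $\mE$ enters $v$ or leaves a slack input.

Let $U^+$ be the set of tails and $U^-$ the set of heads of the edges in $\mE$. Then $\mE$ is the set of all edges leaving $U^+$, and also the set of all edges entering $U^-$. The sets $U^+$ and $U^-$ contain the same slack nodes; call the set of these $U^0$. Computing $\sum_{e\in\mE}\zeta_e\delta_e$ by tails and by heads gives
\[
\sum_{u\in U^+}\Out(u)\,\dot p_u=\sum_{u\in U^-}\Out(u)\,a_u\dot q_u.
\]
The terms with $u\in U^0$ cancel by \eqref{eq.slack}, and all other terms have $\Out(u)=1$. Hence
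\[
\sum_{u\in U^+\setminus U^0}\frac{\dot p_u}{\delta_{e_0}}=\sum_{u\in U^-\setminus U^0}\frac{a_u\dot q_u}{\delta_{e_0}}.
\]
Each side has at most $|\lambda|$ terms, and each term is a positive product of the kind allowed in \eqref{eq.res}. Since $\eta$ is not resonant, the two sides have equally many terms. Therefore $|U^+|=|U^-|$ and
\[
\sum_{u\in U^-}\Out(u)=\sum_{u\in U^+}\Out(u)=\sum_{e\in\mE}\zeta_e=\sum_{u\in U^-}a_u\Out(u).
\]
This forces $a_u=1$ for all $u\in U^-$.

\emph{Step 4: rounding the flow.} Form the $U^+\times U^-$ matrix with entry $\zeta_{wu}$ at $(w,u)\in\mE$, entry $1-\Out(u)$ at $(u,u)$ for $u\in U^0$, and zeros elsewhere. It is doubly stochastic. By Birkhoff's theorem, its support contains the support of a permutation matrix. Replace $\zeta$ on $\mE$ by the entries of that permutation matrix.

The nodes of $U^+\setminus U^0$ keep outflow one, and the nodes of $U^-\setminus U^0$ keep inflow one. At each node of $U^0$, inflow and outflow are equal and at most one. So we again have a flow, and its value is $s(G)$ because no edge into $v$ was changed. At each node of $U^-$, this flow is positive on at most one incoming edge. This contradicts (P1) and (P2).
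\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
Let $v$ attain the maximum in \eqref{eq.new}, and put $J=\lceil(\log_2n)/(2\alpha_v\beta_v+s_v)\rceil$. Apply Lemma~\ref{lem.random} to $G_v$, and put the zero map at $v$ and at all nodes of $V$ outside $G_v$. This gives a family $\bg\in\mH(\eta,K')$ with $K'$ independent of $n$. Two points in the same cube of level $J$ are at most $2^{-J}$ apart. Hence the hypothesis of Lemma~\ref{lem.assouad} holds with $N=cJ^{-|\lambda|}2^{Js_v}$, and the first claim follows.

It remains to obtain $N=c2^{Js_v}$ in the three listed cases. Case (c) is the second statement of Lemma~\ref{lem.random}. In case (a), apply that statement to the network of Lemma~\ref{lem.unique} and transfer the family to $G_v$. In case (b), take $k_v$ disjoint paths and let each non-input node on them copy its predecessor. Then $k_v$ distinct inputs appear among the coordinates of $F_v^\bg$, so the collision probability is at most $C2^{-Jk_v}$.
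\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.exact}]
Let $\overline N_v(j)$ be the maximum of $N_j(F_v^\bh([-1,1]^d))$ over $\bh\in\mH(\eta,K)$. Clearly $\overline N_v(j)\le\overline N_v(j+1)\le2^{t_v}\overline N_v(j)$. We first show that there is $l=l(\eta,K)$ with
\begin{align}\label{eq.growth}
\overline N_v(j+l)\ge2\overline N_v(j)\qquad\text{for all }j\ge0.
\end{align}
Let $\tau_\pm(y)=(y\pm2)/4$, applied coordinatewise to vectors, and let $\bh$ attain $\overline N_v(j)$. The cubes $\tau_\pm([-1,1]^t)$ are at distance $1/2$. Using the extension theorem and smooth cut-offs, we find functions $g_u$ on $\R^{t_u}$, with norms at most $K'=K'(\eta,K)$, such that $g_u\circ\tau_\pm=\tau_\pm\circ h_u$ on $[-1,1]^{t_u}$. By induction, $f_u^\bg\circ\tau_\pm=\tau_\pm\circ f_u^\bh$. Lemma~\ref{lem.scale} now gives $\bh'\in\mH(\eta,K)$ with
\[
f_u^{\bh'}\circ\tau_\pm=r_u\,\tau_\pm\circ f_u^\bh\qquad\text{for all nodes }u.
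\]
Define $l$ by $2^{-l}=\min_ur_u/4$. Each map $r_u\tau_\pm$ is increasing and sends $2^{-j}\Z$ into $2^{-j-l}\Z$. It therefore sends points in different intervals of level $j$ to different intervals of level $j+l$. So the image of $F_v^{\bh'}$ contains two sets that each meet at least $\overline N_v(j)$ cubes of level $j+l$. These sets lie in opposite open orthants, which proves \eqref{eq.growth}.

It follows that $\overline N_v(j)\le2^{1-(J-j)/l}\,\overline N_v(J)$ for $j\le J$. With $\overline D_m=\max_v\overline N_v(J_v(m))\ge1$, we get $D_m\le C\overline D_m$ for all $\mu$ and $\bh$. We also have $\overline D_1\le C$ and $\overline D_{m+1}\le C\overline D_m$. Let $m$ be the least positive integer with $\overline D_m\ge n4^{-m}$. Then $\overline D_m\le Cn4^{-m}$, and so
\[
\sup_\mu\ \sup_{\bh\in\mH(\eta,K)}\eps_n(\bh,\mu)^2\le C4^{-m}.
\]

Now take $v$ and $\bh$ attaining $\overline D_m$. Let $\mu$ be uniform on $\overline D_m$ points that $F_v^\bh$ sends to distinct cubes of level $J_v(m)$. Lemma~\ref{lem.assouad}, with $N=\overline D_m$, gives $\fm_n^2\ge\mR_n(\eta,K,\mu)\ge c4^{-m}$. Thus $\eps_n(\bh,\mu)\le C\fm_n$ for all $\bh$ and $\mu$, with some $C\ge1$. Apply Theorem~\ref{thm.oracle} with $\eps=C\fm_n$.
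\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AD} K. Abraham and N. Deo. Deep Gaussian process priors for Bayesian inference in nonlinear inverse problems. Preprint, 2023.

\bibitem{ACLY} R. Ahlswede, N. Cai, S.-Y. R. Li and R. W. Yeung. Network information flow. \emph{IEEE Trans. Inform. Theory} 46 (2000).

\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse. Wireless network information flow: a deterministic approach. \emph{IEEE Trans. Inform. Theory} 57 (2011).

\bibitem{BL} F. Bachoc and A. Lagnoux. Posterior contraction rates for constrained deep Gaussian processes in density estimation and classification. arXiv:2112.07280.

\bibitem{BP} M. Badger and K. Palmer. Space-filling surfaces: sharp H\"older continuous parameterizations from squares to cubes. arXiv:2608.21246.

\bibitem{BPY} A. Bhattacharya, D. Pati and Y. Yang. Bayesian fractional posteriors. \emph{Ann. Statist.} 47 (2019).

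\bibitem{CE} I. Castillo and P. Egels. Posterior and variational inference for deep neural networks with heavy-tailed weights. arXiv:2406.03369.

\bibitem{CR} I. Castillo and T. Randrianarisoa. Deep horseshoe Gaussian processes. arXiv:2403.01737.

\bibitem{CRo} I. Castillo and V. Ro\v{c}kov\'a. Uncertainty quantification for Bayesian CART. \emph{Ann. Statist.} 49 (2021).

\bibitem{CDDD} A. Cohen, W. Dahmen, I. Daubechies and R. DeVore. Tree approximation and optimal encoding. \emph{Appl. Comput. Harmon. Anal.} 11 (2001).

\bibitem{DL} A. Damianou and N. Lawrence. Deep Gaussian processes. \emph{AISTATS}, 2013.

\bibitem{Dau} I. Daubechies. \emph{Ten Lectures on Wavelets}. SIAM, 1992.

\bibitem{FSH} G. Finocchio and J. Schmidt-Hieber. Posterior contraction for deep Gaussian process priors. \emph{J. Mach. Learn. Res.} 24(66) (2023), 1--49. arXiv:2105.07410; theorem numbers refer to the arXiv version.

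\bibitem{GLV} S. Ghosal, J. Lember and A. van der Vaart. Nonparametric Bayesian model selection and averaging. \emph{Electron. J. Stat.} 2 (2008).

\bibitem{GRS} M. Giordano, K. Ray and J. Schmidt-Hieber. On the inability of Gaussian process regression to optimally learn compositional functions. \emph{NeurIPS}, 2022.

\bibitem{Kahane} J.-P. Kahane. \emph{Some Random Series of Functions}, 2nd ed. Cambridge University Press, 1985.

\bibitem{KL} M. Kohler and S. Langer. On the rate of convergence of fully connected deep neural network regression estimates. \emph{Ann. Statist.} 49 (2021).

\bibitem{NL} T. Nagler and S. Langer. Optimal neural network approximation of smooth compositional functions on sets with low intrinsic dimension. arXiv:2602.03539.

\bibitem{SH} J. Schmidt-Hieber. Nonparametric regression using deep neural networks with ReLU activation function. \emph{Ann. Statist.} 48 (2020), 1875--1897.

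\bibitem{Shchepin} E. V. Shchepin. On surfaces, that fill the space. arXiv:2610.36766.

\bibitem{Stein} E. M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{TWCD} T. Tang, N. Wu, X. Cheng and D. Dunson. Adaptive Bayesian regression on data with low intrinsic dimensionality. arXiv:2407.09286.

\bibitem{Walker} S. Walker. New approaches to Bayesian consistency. \emph{Ann. Statist.} 32 (2004).

\bibitem{Xiao} Y. Xiao. Dimension results for Gaussian vector fields and index-$\alpha$ stable fields. \emph{Ann. Probab.} 23 (1995).

\bibitem{YB} Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27 (1999).

\bibitem{Zhang} T. Zhang. From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. \emph{Ann. Statist.} 34 (2006).

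\end{thebibliography}

\end{document}
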